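# An exact non-collapsing inequality and a short proof of energy growth for finite-index Allen–Cahn solutions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**Theorem.** *Let $4\le n\le 9$ and let $u$ be a bounded solution of $\Delta u=u^3-u$ in $\mathbb R^n$ that is stable outside a ball. Then there is $C_u<\infty$ such that*
$$\int_{B_R(x)}\tfrac12|\nabla u|^2+\tfrac14(1-u^2)^2\le C_uR^{n-1}\qquad\text{for all }x\in\mathbb R^n,\ R>0 .$$

The hypothesis holds for every solution of finite Morse index.

**Earlier work.** Stable solutions in $\mathbb R^3$ were classified in [CFFFS, L1], and finite-index solutions in $\mathbb R^3$ have quadratic energy growth [LWWW]. OpenAI [O] proved energy growth and rigidity for stable solutions in $\mathbb R^7$. The theorem above is due to Long and Zou [LZ, Theorem A], who extend the method of [O]. I know of no other proof of it. Combined with [L2], it gives one-dimensionality for $4\le n\le7$.

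**What is new.** We give a much shorter proof, based on three new ingredients.

1. **An exact subsolution (§3).** Let $k_+,k_-$ be the pointwise semiconvexity and semiconcavity constants of $\operatorname{artanh}u$. Then $(1-u^2)k_+k_-/(k_++k_-)$ is a subsolution of the linearized equation on all of $\mathbb R^n$, with no error term. It controls the region where $u$ is far from one-dimensional.
2. **An inequality for the ordinary inscribed radius (§6).** In a suitable divergence form it has no bad term $r|A|^2$, and its errors are of fourth order in the curvature.
3. **A one-sided test function (§6).** It captures the interaction of adjacent layers almost sharply, without computing that interaction.

The proof in [LZ] relies on varifold compactness and on the sheeting theorem of [L2]. We use neither. We also dispense with the penalized reach, the density bound below the reach scale, the isolated-layer and improved tangent-ball estimates, the half-space comparison solutions, the sharp interaction and tail constants, the $9/4$-moment, and the gluing between sheets.

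**Credit.** Several ideas come from [O, LZ] and are reproved here in the form we need: the defect $D$ and Lemma 2.1, the use of a reach function, the linearized analysis and lifting in §4, and the radial comparison in §8. Section 3 is modelled on the two-point arguments of Andrews [A] and Brendle [B], and on the harmonic concavity condition of Kennington [K]. Besides textbook analysis, we use only Modica's two estimates [M1, M2] and the Simons and Kato formulas as in [SSY].

## 2. Preliminaries

Put $m=n-1$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Constants may depend on $n$ and $u$. Fix a smooth cutoff $\beta$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

After rescaling, $\Delta u=2(u^3-u)$, with energy $E(\Omega)=\frac12\int_\Omega\big(|\nabla u|^2+(1-u^2)^2\big)$. By the maximum principle, either $u\equiv\pm1$ or $|u|<1$. Assume the latter, and set
$$u=\tanh U,\quad p=\nabla U,\quad T=\nabla^2U,\quad q=1-u^2,\quad D=1-|p|^2,\quad F=qD,\quad V=2F,$$
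$$\mathcal L=q^{-2}\operatorname{div}(q^2\nabla\,\cdot\,)=\Delta-4u\,p\cdot\nabla .$$
Modica proved that $D\ge0$ [M1] and that $R^{-m}E(B_R(x))$ is nondecreasing in $R$ [M2]. In particular the energy density lies between $q^2/2$ and $q^2$. Direct computation gives
$$\Delta U=-2uD,\qquad \mathcal Lp=-Vp,\qquad(-\Delta+4)q=q^2(6-2D),\tag{1}$$
$$(-\Delta+4-2q)F=2q|T|^2+2F^2.\tag{2}$$

The second variation $Q(\xi)=\int|\nabla\xi|^2+(6u^2-2)\xi^2$ satisfies $Q(q\eta)=\int q^2(|\nabla\eta|^2-V\eta^2)$. A partition of unity $\chi_1^2+\chi_2^2=1$ turns the stability hypothesis into
$$Q(\xi)+C_0\int_{B_{R_0}}\xi^2\ge0\qquad\text{for all }\xi\in H^1(\mathbb R^n).\tag{3}$$
Stability is not used until §4.

**Lemma 2.1.** *For all $j\ge0$, $|\nabla^jD|\le C_jD$ and $|\nabla^jT|\le C_j\sqrt D$. Hence $Tp$, $\nabla_pT$ and $\Delta T$ are $O(D)$.*

*Proof.* By (1), all derivatives of $p$ are bounded. Write $p(x)=|p(x)|e$ with $|e|=1$, and let $w=1-p\cdot e\ge0$. Then $D\le2w$, $|p-e|^2\le2w$ and $|\mathcal Lw|\le4w$. Harnack's inequality gives $w\le Cw(x)\le CD(x)$ on $B_3(x)$. The function $v(y)=U(y)-e\cdot y$ solves
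$$\Delta v=2u(p+e)\cdot\nabla v,\tag{4}$$
so interior estimates give the bounds on $T$. The equation $\mathcal LD-4q|p|^2D=-2|T|^2$ then gives those on $D$. For the last claim, differentiate $D=1-|p|^2$ and (1). ∎

If $D$ vanishes somewhere, then $U$ is affine and the theorem is clear. So assume $D>0$. Let $\Sigma=\{u=0\}$ and $d=\operatorname{dist}(\cdot,\Sigma)$. Let $\mathcal K$ be the decaying fundamental solution of $-\Delta+4$.

**Lemma 2.2.** *(a) If $u>0$ in $B_R(x_0)$ and $R\ge C$, then*
$$U(y)\ge\frac{R^2-|y-x_0|^2-C}{2R}\quad\text{on }\mathbb R^n,\qquad D\le \frac CR\quad\text{on }\Sigma\cap\partial B_R(x_0).$$
*In particular $\Sigma\ne\emptyset$.*

*(b) For every $\varepsilon>0$, $\ e^{-2d}\le q\le C_\varepsilon e^{-(2-\varepsilon)d}$ and $F(y)\le C_\varepsilon e^{(2+\varepsilon)|x-y|}F(x)$.*

*Proof.* (a) By approximation with smaller balls, assume $u>0$ on the closed ball. Put $b=(R^2-|y-x_0|^2)/2R$ and $\underline U=b-K(1-e^{-b})/R$, where $K=2ne^n$ and $R\ge2K$. In the ball, $|\nabla b|^2=1-2b/R$ and $\underline U\ge b/2$. Hence
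$$R\big[\Delta\underline U+2(1-|\nabla\underline U|^2)\tanh\underline U\big]\ge Ke^{-b}(1-2b/R)-n+4b\tanh(b/2)\ge0 .$$
So $v=\tanh\underline U$ satisfies $\Delta v\ge2(v^3-v)$ and vanishes on the boundary. If $\Lambda=\max v/u>1$, then $\Delta(v-\Lambda u)\ge2u^3(\Lambda^3-\Lambda)>0$ at the maximum point, which is impossible. Thus $U\ge\underline U$ in the ball, and $|p|\ge1-K/R$ at boundary zeros. Outside the ball, $|p|\le1$ gives $U\ge R-|y-x_0|\ge b$.

(b) The lower bound follows from $|U|\le d$. By (a), $q\to0$ as $d\to\infty$. Since $\Delta q\ge(4-6q)q$, radial comparison on $B_{d(x)-C}(x)$ gives the upper bound. By (2), $(-\Delta+4)F\ge0$, so $F(x)\ge cF(y)\mathcal K(x-y)$ for $|x-y|\ge1$. ∎

Let $\Sigma_g=\Sigma\cap\{D<1/2\}$. Near each point of $\Sigma_g$, the zero set is a graph with uniform bounds, so $\Sigma_g$ has bounded area in unit balls. On $\Sigma_g$ put $\nu=p/|p|$, $A=\nabla\nu$, $a=|A|$ and $H=\operatorname{tr}A$. Then
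$$H=\frac{p\cdot\nabla D}{2|p|^3},\qquad a^2+|H|+|\nabla H|\le CD,\qquad |T|\le a+CD.\tag{5}$$
Derivatives of functions on $\Sigma$ are always tangential.

For $z\in\Sigma_g$, the *inscribed radius* $r_\pm(z)$ is the largest $r$ such that $B_r(z\pm r\nu)$ contains no zero. We write $r=r_+$. Every statement about $r_+$ holds for $r_-$ on replacing $u$ by $-u$.

A point with nearest zero $z\in\Sigma_g$ has the form $z+s\nu$ with $-r_-\le s\le r_+$. The volume element in these coordinates is $J=\det(I+sA)\le C(1+|s|)^m$. At all other points, $d\le C$ and $q,D\ge c$, by Lemmas 2.1 and 2.2. We call this decomposition *integrating along rays*.

**Lemma 2.3.** *Let $z\in\Sigma_g$.*

*(a) $c\,e^{-4.01r(z)}\le D(z)\le C/r(z)$.*

*(b) For each $\delta>0$ there is $s_\delta$ such that $s_\delta\le s\le r(z)$ and $D(z+s\nu)\ge\delta$ imply $r(z)\le1.01s$.*

*Proof.* Take $z=0$.

(a) The upper bound is Lemma 2.2(a). For the lower bound, let $R$ be large and suppose $D(0)\le e^{-4.01R}$. We show $r\ge R$. Put $\tau=1.001R$. By Lemmas 2.1 and 2.2(b), $D+|T|\le e^{-cR}$ on $B_\tau$. So $U(\tau\nu)\ge\tau-e^{-cR}$, and every zero $y$ has $|y-\tau\nu|\ge\tau-e^{-cR}$. A zero $y\in B_R(R\nu)$ has $|y-\tau\nu|^2\le\tau^2-0.001|y|^2$, hence $|y|\le1$. Taylor's formula then gives $\nu\cdot y\le e^{-cR}|y|^2$, contradicting $2R\,\nu\cdot y>|y|^2$.

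(b) Suppose $r>1.01s$. Let $x=s\nu$, and let $B$ be the tangent ball of radius $1.01s$. By (1), $q=\mathcal K*\big(q^2(6-2D)\big)$, and the source is at most $Ce^{-3\operatorname{dist}(y,B^c)}$. The function $2|y-x|+3\operatorname{dist}(y,B^c)$ attains its minimum $2s$ only at $y=0$. By scaling, the region $|y|\ge\varepsilon s$ contributes $O(e^{-(2+c_\varepsilon)s})=o(q(x))$ to $q(x)$ and $\nabla q(x)$. For $|y|<\varepsilon s$ we have $\nabla\log\mathcal K(x-y)=-2\nu+O(\varepsilon)+o(1)$. Hence $-2up=\nabla\log q\to-2\nu$ at $x$ as $s\to\infty$, so $D(x)\to0$. ∎

**Lemma 2.4** (Choquet–Deny argument)**.** *Let $c_0(s)$ be smooth and bounded. Every positive entire solution of $\Delta h=c_0(s)h$, in variables $(x',s)$, is an integral of positive solutions $e^{\alpha\cdot x'}h_0(s)$. Likewise, positive entire solutions of $\Delta h=4h$ are integrals of exponentials, hence log-convex.*

*Proof.* By Harnack's inequality, the positive solutions with $h(0)=1$ form a compact convex set, and each translate of $h$ in an invariant direction is at most $Ch$. If $h$ is extreme, that translate is therefore a multiple of $h$. Apply Choquet's theorem. ∎

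A *weight* is a positive $C^1$ function $\omega$ on $\mathbb R^n$ with $|\nabla\log\omega|\le100/\langle x\rangle$ and $\omega=O(|x|^{-20})$. It satisfies $\omega(x)\le C(1+|x-y|)^C\omega(y)$. **Constants never depend on the weight.** The decay makes all integrals below converge, so a cutoff at infinity justifies our use of test functions without compact support.

## 3. An exact subsolution

Define
$$k_\pm(x)=\sup_{z\ne0}\frac{\mp2\big(U(x+z)-U(x)-p(x)\cdot z\big)}{|z|^2},\qquad\psi=\frac{k_+k_-}{k_++k_-},$$
with $\psi=0$ if $k_+=k_-=0$. Each quotient is an average of $\mp T$ along a segment. It is bounded in $C^2$ as a function of $x$, uniformly in $z$, and its modulus is at most $4/|z|$. Thus $k_\pm$ are nonnegative, bounded, Lipschitz and semiconvex. They converge locally uniformly when $\nabla U$ converges locally smoothly.

**Proposition 3.1.** *Let $n\le20$, and let $u$ be any entire solution with $|u|<1$. Then $\mathfrak n=q^2(\mathcal L\psi+V\psi)$ is a nonnegative measure. If $\mathfrak n=0$, then $u\equiv0$ or $D\equiv0$.*

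*Proof.* **Step 1: a convexity property.** Fix $x$ with $k=k_+(x)>0$. For $\delta$ with $D_\delta:=D(x)+2k\delta\ge0$, put
$$h(\delta)=nk-2gD_\delta,\qquad g=\tanh(U(x)+\delta).$$
With $G=1-g^2$ and $j=2gD_\delta/k$,
$$h=k(n-j),\qquad h'=-2(GD_\delta+2kg),\qquad h''=2kG(j-4).$$
If $j\ge4$, then $2h'^2\ge32k^2Gj$ by the AM–GM inequality, while $n-j\le16$. If $j<4$, then $h''<0$. Also $h'<0$ wherever $j>0$. Therefore
$$hh''<2h'^2\quad\text{wherever }h\ge0,\tag{6}$$
and $\{h>0\}$ is an interval on which $1/h$ is strictly convex.

**Step 2: an inequality for $k=k_+$.** Put $S=kI+T\ge0$, so that $\operatorname{tr}S=h(0)$. We claim that at almost every point of $\{k>0\}$ there is a vector $w$ with
$$\nabla k=Sw,\qquad\mathcal Lk+Vk+4uk^2\ge2S(w,w).\tag{7}$$
Moreover, at almost every point of equality,
$$p\cdot w=k\qquad\text{and}\qquad p\perp\ker S.\tag{8}$$
By Alexandrov's theorem, we may work at a point $x$ where $k$ is twice differentiable.

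*Case $S>0$.* The supremum is attained at some $z\ne0$. Put $y=x+z$ and $\delta=U(y)-U(x)$. The function
$$Z(x',y')=U(y')-U(x')-p(x')\cdot(y'-x')+\tfrac12k(x')|y'-x'|^2\ge0$$
vanishes at $(x,y)$. So does its gradient, and hence
$$p\cdot z=\delta+\tfrac12k|z|^2,\qquad p(y)=p-kz,\qquad Sz=\tfrac12|z|^2\nabla k .$$
Thus $D(y)=D_\delta$ and $nk+\Delta U(y)=h(\delta)$. Take $w=2z/|z|^2$.

Let $O$ be the reflection in $z^\perp$, let $\sigma\in\mathbb R$, and put $N=\sigma O-I$. The Laplacian of $x'\mapsto Z\big(x',y+\sigma O(x'-x)\big)$ at $x$ is nonnegative:
$$0\le\sigma^2\Delta U(y)-\Delta U-\Delta p\cdot z-2T:N+\tfrac12|z|^2\Delta k+2\nabla k\cdot Nz+k|N|^2 .$$
Here
$$Nz=-(\sigma+1)z,\qquad |N|^2=n(\sigma-1)^2+4\sigma,\qquad T:N=(\sigma-1)\Delta U+2\sigma k-\sigma\nabla k\cdot z .$$
Substituting these and $\Delta p=4uTp-Vp$ gives
$$0\le\tfrac12|z|^2\big[\mathcal Lk+Vk+4uk^2-2S(w,w)\big]+\sigma^2h(\delta)-(2\sigma-1)h(0)-h'(0)\delta .$$
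Since $h(0)>0$ and $\sigma$ is arbitrary, $h(\delta)>0$. For $\sigma=h(0)/h(\delta)$, the last three terms equal
$$-h(0)^2\big[(1/h)(\delta)-(1/h)(0)-(1/h)'(0)\delta\big].$$
By Step 1 this is negative unless $\delta=0$. This proves (7). It also proves (8), because $\delta=0$ means $p\cdot w=k$.

*Case $S$ singular.* Now $k$ equals the top eigenvalue $\bar k$ of $-T$ at $x$. Since $u$ is analytic, we may discard a null set and assume that the eigenvalue multiplicities are constant near $x$. Then $\bar k$ is smooth, and any unit $e\in\ker S$ extends to a smooth unit eigenvector field.

Since $k\ge\bar k$, we have $\nabla k=\nabla\bar k$ and $\Delta k\ge\Delta\bar k$ at $x$. Since $Z(x,x+\tau e)\ge0$ has no terms of order at most two in $\tau$, we have $U_{eee}=0$. Differentiating $(\bar k+T)e=0$ gives $S\partial_ie=-(\partial_iT+\partial_i\bar k)e$. Hence $w=\partial_ee$ satisfies $Sw=\nabla k$.

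Differentiating (1) gives
$$\mathcal LT=4uT^2-VT+4q(Tp\otimes p+p\otimes Tp)+4uqD\,p\otimes p .$$
The second derivative formula for eigenvalues then yields
$$\mathcal L\bar k+Vk+4uk^2=2\sum_iS(\partial_ie,\partial_ie)-h''(0)(p\cdot e)^2 .$$
Use an eigenbasis $e_1=e,e_2,\dots,e_n$ of $S$, with eigenvalues $S_i$. The term $i=1$ is $2S(w,w)$. Also
$$\sum_{i\ge2}S_i\,e_i\cdot\partial_ie=-\partial_e\Delta U=-h'(0)\,p\cdot e .$$
By Cauchy–Schwarz, $h(0)\sum_{i\ge2}S(\partial_ie,\partial_ie)\ge h'(0)^2(p\cdot e)^2$. Now (6) gives (7), with equality only if $p\cdot e=0$. Almost everywhere on $\{p\cdot e=0\}$ we have $0=\partial_e(p\cdot e)=-k+p\cdot w$. This proves (8).

**Step 3: the terms $4uk^2$ cancel.** Apply Step 2 to $u$ and to $-u$. Almost everywhere on $\{\psi>0\}$, with $S_\pm=k_\pm I\pm T$,
$$\nabla k_\pm=S_\pm w_\pm,\qquad\mathcal Lk_\pm+Vk_\pm\pm4uk_\pm^2\ge2S_\pm(w_\pm,w_\pm).$$
Put $K=k_++k_-$, $\alpha_\pm=k_\mp/K$ and $v_\pm=\alpha_\pm w_\pm$. Then $\psi=\alpha_\pm k_\pm$, and
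$$\mathcal L\psi=\alpha_+^2\mathcal Lk_++\alpha_-^2\mathcal Lk_--\tfrac2K|S_+v_+-S_-v_-|^2 .$$
Since $\alpha_+^2k_+^2=\alpha_-^2k_-^2$ and $S_++S_-=KI$, we obtain
$$\mathcal L\psi+V\psi\ge\tfrac2K\,(S_+S_-)(v_++v_-,\,v_++v_-)\ge0 .$$
The singular parts of $\Delta k_\pm$ are nonnegative, so $\mathfrak n\ge0$ on $\{\psi>0\}$. Considering $(\psi-\sigma)_+$ and letting $\sigma\downarrow0$ gives $\mathfrak n\ge0$ on $\mathbb R^n$.

**Step 4: equality.** Suppose $\mathfrak n=0$ and $D>0$. By the strong maximum principle, $\psi\equiv0$ or $\psi>0$.

If $\psi\equiv0$, the open sets $\{k_+>0\}$ and $\{k_->0\}$ are disjoint. Either one of them is empty, or $k_+=k_-=0$ at some point. In both cases $U$ is convex or concave. By (1), $u$ does not change sign. Since $u$ has a zero, $u\equiv0$.

If $\psi>0$, then the singular parts vanish, (7) is an equality, and $S_+S_-(v_++v_-)=0$ almost everywhere. Let $\alpha=\alpha_+$. From $\nabla\alpha=(S_-v_--S_+v_+)/K$ we get $S_+(\nabla\alpha+\alpha w_+)=0$. With (8), this gives
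$$p\cdot\nabla\alpha=-\psi,\qquad\nabla\alpha\cdot\nabla k_+=-\alpha S_+(w_+,w_+).$$
Therefore
$$0=(\mathcal L+V)(\alpha k_+)=k_+(\mathcal L\alpha-4u\psi)=k_+\Delta\alpha .$$
So $\alpha$ is bounded and harmonic, hence constant. This contradicts $p\cdot\nabla\alpha=-\psi<0$. ∎

**Lemma 3.2.** *(a) If $\psi(x)\ge\sigma>0$, then $d(x)\le C_\sigma$ and $D(x)\ge c_\sigma$.*

*(b) For $z\in\Sigma_g$ and all $x$, $\ \psi(x)\le C(1+|x-z|^2)/(1+\min r_\pm(z))$.*

*Proof.* (a) If $U(x_j)\to+\infty$, a subsequence of $U(x_j+\cdot)-U(x_j)$ converges to some $U_\infty$ with $\Delta e^{-2U_\infty}=4e^{-2U_\infty}$. By Lemma 2.4, $U_\infty$ is concave, so $\psi(x_j)\le k_-(x_j)\to0$. The case $U(x_j)\to-\infty$ is symmetric. For the bound on $D$, Lemma 2.1 gives $k_\pm\le4/\ell+C_\ell\sqrt D$ for every $\ell$.

(b) Take $z=0$. We may assume $R=\min r_\pm$ is large. Lemma 2.2(a), applied on both sides, gives $|v(y)|\le C(1+|y|^2)/R$ for $v=U-\nu\cdot y$. By (4), $\|v\|_{C^2(B_1(x))}\le C(1+|x|^2)/R$. These two bounds control the quotients defining $k_\pm(x)$. ∎

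## 4. Stability on the zero set

Inequality (3) also holds on any manifold mapped into $\mathbb R^n$ by a local isometry. Indeed, for a compactly supported Lipschitz $\xi$ on it, let $\Xi(x)^2$ be the sum of $\xi^2$ over the preimages of $x$. Then $|\nabla\Xi|^2\le\sum|\nabla\xi|^2$, and we apply (3) to $\Xi$.

Let $g=\tanh s$ and $G=1-g^2$, so that $\int_0^\infty G^2=2/3$. Let $\phi$ be a function on $\Sigma$, supported where $D$ is small. On the normal bundle, mapped by $(z,s)\mapsto z+s\nu$, consider the lift
$$\xi=G(s)\,\hat\beta\,\phi(z),\qquad\hat\beta=\beta\big(|s|D(z)^{1/4}\big).$$
Integrate by parts in $s$, using $G''=(6g^2-2)G$ and $G'(0)=0$. Derivatives of $\hat\beta$ contribute $O(e^{-D^{-1/4}})$. As $D\to0$ we get
$$\int_{\pm s>0}\big(|\nabla\xi|^2+(6u^2-2)\xi^2\big)J\,ds\le\big(\tfrac23+o(1)\big)|\nabla\phi|^2-\big(\Pi_\pm-o(D)\big)\phi^2,\tag{9}$$
where
$$\Pi_\pm=\int_{\pm s>0}\hat\beta^2\big[J_sGG'+6(g^2-u^2)G^2J\big]ds .$$

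**Lemma 4.1.** *Let $z\in\Sigma$ with $D(z)$ sufficiently small.*

*(a) $\Pi_++\Pi_-\ge1.33a^2+cD$.*

*(b) $\Pi_-+\int_0^\ell q^2VJ\,ds\ge5.2H_++cD$, if $\ell\ge C$ and $\ell a\le1/2$. Here $H_+=\max(H,0)$.*

*(c) For each $\ell\ge4$, $\ |\nabla H(z)|^2\le Ce^{-2.8\ell}\int_{B_\ell(z)}F^2$ once $D(z)\le\delta(\ell)$. The constant $C$ is independent of $\ell$.*

*Proof.* It suffices to treat sequences with $\varepsilon_j=D(z_j)\to0$, and with $\ell_j\to\infty$ in (b). Use coordinates $(x',s)$ with $z_j=0$ and $\nu=\partial_s$. By Lemma 2.1, along a subsequence, $F/\varepsilon_j\to f>0$ and $T/\sqrt{\varepsilon_j}\to\mathcal T(x')$, with $\mathcal T$ harmonic. By (2) and (5),
$$(-\Delta+4-2G)f=2G|\mathcal T|^2,\qquad\frac{a^2}{\varepsilon_j}\to|\mathcal T(0)|^2,\qquad\frac H{\varepsilon_j}\to\frac{f_s(0)}2,\qquad\frac{\nabla H}{\varepsilon_j}\to\frac{\nabla'f_s(0)}2 .$$
Put $I_\pm=\int_{\pm s>0}G^2f(0,s)\,ds$ and $I=I_++I_-$. Then $I\ge c$, since $f(0)=1$ and $|\nabla\log f|\le C$.

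Along the normal line, $J_s=H+(H^2-a^2)s+O(a^3s^2)$ and $|s|-|U|\ge\frac12\big|\int_0^sD\big|$. Using $(G^3)'=-6gG^3$, Fatou's lemma and Fubini's theorem, we get
$$\liminf\Pi_\pm/\varepsilon_j\ge\mp\tfrac14f_s(0)+\tfrac13|\mathcal T(0)|^2+I_\pm .$$
So (a) and (b) follow from
$$I\ge\tfrac23|\mathcal T(0)|^2,\qquad I+I_++\tfrac14f_s(0)\ge2.6\,f_s(0)_++\tfrac1{40}I.\tag{10}$$

Write $f=f_0+h$, where $f_0$ is the Green potential of $2G|\mathcal T|^2$ and $h\ge0$ solves the homogeneous equation. The function $f_0$ is even in $s$. The Green function is radial in $x'$, and $|\mathcal T|^2$ is subharmonic. Hence $f_0(0,s)\ge|\mathcal T(0)|^2f_1(s)$, where $f_1$ is the bounded solution of $-f_1''+(4-2G)f_1=2G$. Pairing with $-G''+(4-2G)G=4G^2$ gives $\int G^2f_1=2/3$. This proves the first inequality in (10).

The second is trivial for $f_0$. By Lemma 2.4, it remains to check it for separated solutions. On the normal line these solve $h''=(\mu^2-2G)h$ with $\mu^2\le4$. The positive ones are nonnegative combinations of
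$$h_\mu^\pm=e^{\pm\mu s}(\mu\mp g),\qquad1\le\mu\le2 .$$
For these, $\partial_sh_\mu^\pm(0)=\pm(\mu^2-1)$. Integration by parts gives $I=\frac{3\mu}4\int G^2e^{\mu s}\in[\mu,4]$.

For $h_\mu^-$, the left side of the inequality is at least $I-3\mu/8\ge5I/8$. For $h^+_\mu$,
$$I+I_+=\tfrac{3\mu}4\Lambda(\mu)-\tfrac14,\qquad\Lambda(\mu)=\int(1+\mathbf 1_{s>0})G^2e^{\mu s}ds .$$
Since $G^2e^{2s}ds=(1+g)^2dg$, we find $\Lambda(2)=5$ and $\Lambda'(2)=\frac{19}6+\frac43\log2<4.1$. By convexity, $\Lambda(\mu)\ge4.1\mu-3.2$. Therefore
$$I+I_++\big(\tfrac14-2.6\big)(\mu^2-1)\ge0.725\mu^2-2.4\mu+2.1>0.1\ge I/40 .$$

For (c), the odd part $f_o$ of $f$ solves the homogeneous equation, so $\Delta|f_o|\ge2|f_o|$. Since $1.4<\sqrt2$, comparison of spherical means gives $\sup_{B_1}|f_o|\le Ce^{-1.4\ell}\|f\|_{L^2(B_\ell)}$. Interior estimates finish the proof. ∎

By (3), (9) and Lemma 4.1(a), every $\phi$ supported where $D$ is small satisfies
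$$\int_\Sigma(0.99a^2+cD)\phi^2\le\int_\Sigma|\nabla\phi|^2+C\int_\Sigma e^{-|z|}\phi^2 .\tag{11}$$

## 5. A curvature estimate

All errors will be measured by
$$\mathcal E=\big(D+|\nabla A|+\langle x\rangle^{-2}\big)^2,\qquad d\mathfrak e=\mathcal E\,d\mathcal H^m\llcorner\Sigma_g+q^{10/3}D^2dx .$$
For a weight $\omega$, put $\mathfrak E=\int\omega\,d\mathfrak e<\infty$. Note that $\omega(0)\le C\mathfrak E$ and $\omega(0)\le C\int q^2\langle x\rangle^{-4}\omega$.

**Proposition 5.1.** *There is $\delta_1>0$ such that, for every weight,*
$$\mathfrak E\le C\int q^2\langle x\rangle^{-4}\omega\,dx+C\int_{\{D\ge\delta_1\}}q^{10/3}\omega\,dx .$$

*Proof.* Let $Y=\int q^{10/3}D^2\omega$ and $\eta=\beta(D/\delta)\sqrt\omega$, with $\delta$ small. Write $\mathcal R$ for quantities bounded by the right side, with $\delta_1=c\delta$ and a constant depending on $\delta$. The other constants in this proof are independent of $\delta$. Averaging over unit balls gives $\int_{\Sigma_g}D^2\omega\le CY$ and $\int_{\Sigma_g}(\mathbf 1_{D\ge\delta}+\langle x\rangle^{-4})\omega\le\mathcal R$.

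By (2), $(-\Delta+2)F\le2q(|T|^2+D^2)$. The kernel of $(-\Delta+2)^{-1}$ decays at rate $\sqrt2$, while $|\nabla\log q^{2/3}|\le4/3<\sqrt2$. Young's convolution inequality with the multiplier $q^{2/3}\sqrt\omega$ gives
$$Y\le C\int q^{10/3}|T|^4\eta^2+C\delta Y+\mathcal R .$$
Apply the divergence theorem to $e^{-20|U|/3}|T|^4\eta^2p$ on $\{u>0\}$ and on $\{u<0\}$. Since $|\nabla_pT|\le CD$, this yields
$$\int q^{10/3}|T|^4\eta^2\le C\int_\Sigma|T|^4\eta^2+C\sqrt\delta\,Y+\mathcal R .$$
With (5), for small $\delta$,
$$Y\le C\int_\Sigma a^4\eta^2+\mathcal R.\tag{12}$$

We now follow [SSY]. Simons' identity reads
$$\tfrac12\Delta a^2=|\nabla A|^2+A:\nabla^2H+H\operatorname{tr}A^3-a^4 .$$
Up to $O(|\nabla H|)$, the tensor $\nabla A$ equals a symmetric trace-free tensor $A^0$. Such tensors satisfy $\sum_{i,k}(A^0_{iik})^2\le\frac m{m+2}|A^0|^2$. Since $m\le8$, diagonalizing $A$ gives $|\nabla a|^2\le0.81|\nabla A|^2+C|\nabla H|^2$.

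Multiply Simons' identity by $\eta^2$, integrate by parts, and combine with (11) for $\phi=a\eta$. Since $0.81<0.99$, Young's inequality gives
$$\int_\Sigma(a^4+|\nabla A|^2)\eta^2\le C\int_\Sigma(|\nabla H|^2+|H|a^3)\eta^2+\mathcal R .$$
On $B_\ell(z)$ we have $F^2\le e^{8\ell/3}q^{10/3}D^2$. By Lemma 4.1(c) and Fubini, the right side is at most $C(\ell^Ce^{-\ell/10}+\sqrt\delta)Y+\mathcal R$. Choose $\ell$ large, then $\delta$ small, and absorb this in (12). ∎

## 6. The inscribed radius

**Lemma 6.1.** *On $\{ra<1/2,\ r>C\}$, the function $r$ is locally semiconcave. At almost every $z$ in this set, the inscribed ball touches $\Sigma$ at exactly one other point $y=y(z)$, and $r(y)=r(z)$. With $\mathsf B=I+rA$, we have $|\nabla r|\le Cr^2$ and, as measures,*
$$\operatorname{div}(\mathsf B^{-2}\nabla r)\le\tfrac12\big(H+H(y)\big)+Ca|\nabla r|^2+Cr|\nabla r|\big(|\nabla A|+D+D(y)\big).\tag{13}$$
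*Off a null set, $z\mapsto y$ is injective, with Jacobian at least $e^{-rH(y)}\det\mathsf B\ge c$.*

*Proof.* We have $r(z)=\inf|y-z|^2/\big(2\nu\cdot(y-z)\big)$, taken over zeros $y$ with $\nu\cdot(y-z)>0$. The reciprocal of this quotient is at most $a+C|y-z|$. So when $ra<1/2$, the infimum is attained, and only at points with $|y-z|\ge c/r$. This gives continuity and semiconcavity. By Lemma 2.2(a), $D(y)\le C/r$, so $y\in\Sigma_g$. The ball touches $\Sigma$ twice, so $r(y)=r(z)$.

Let $r$ be twice differentiable at $z$, and let $\mathsf c=z+r\nu$ be the centre. Then $\nu_y:=\nu(y)=(\mathsf c-y)/r$. The function $|y'-\mathsf c(z')|^2-r(z')^2\ge0$ on $\Sigma\times\Sigma$ vanishes at $(z,y)$. Put $\varsigma=1-\nu\cdot\nu_y$ and $\xi=\mathsf B^{-1}\nabla r$. The first-order condition says that the tangential part of $\nu_y$ at $z$ is $\varsigma\xi$. Hence
$$\varsigma=\frac2{1+|\xi|^2},\qquad|y-z|=\frac{2r}{\sqrt{1+|\xi|^2}} .$$
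So $y$ is a smooth function of $(z,r,\nabla r)$, and $|\nabla r|\le Cr^2$.

Let $e_i$ be principal directions at $z$, and let $\mu_i$ be the eigenvalues of $A\mathsf B^{-1}$. Move $z$ along the geodesic with velocity $v_i=\mathsf B^{-1}e_i$. Move $y$ along the geodesic with velocity $e_i'=e_i+\xi_i(\nu-\nu_y)$. The $e_i'$ are the reflections of the $e_i$ in $(y-z)^\perp$, so they form an orthonormal basis of $T_y\Sigma$.

Then $\dot r=\xi_i$ and $\dot y-\dot{\mathsf c}=-\xi_i\nu_y$. The second-order condition therefore reduces to $\ddot r\le A_y(e_i',e_i')+\nu_y\cdot\ddot{\mathsf c}$, where
$$\ddot{\mathsf c}=(\ddot r-\mu_i)\nu+2\xi_i\mu_ie_i+r\nabla A(v_i,v_i,\cdot).$$
Summing over $i$,
$$\operatorname{tr}(\mathsf B^{-2}\nabla^2r)\le\frac{1+|\xi|^2}2\Big(H(y)-\sum\mu_i\Big)+\sum\mu_i+Ca|\xi|^2+Cr|\nabla A||\xi| .$$
Now $H-Ca\le\sum\mu_i\le H$. By (5) and Lemma 2.1,
$$|\xi|^2|H(y)-H|\le C|\xi|^2|y-z|\big(D+D(y)\big)\le Cr|\xi|\big(D+D(y)\big).$$
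Differentiating $\mathsf B^{-2}$ produces errors of the kind allowed in (13), and the singular part of $\nabla^2r$ is nonpositive. This proves (13).

If $y(z_1)=y(z_2)$ with $z_1\ne z_2$, the two inscribed balls coincide, contradicting uniqueness of the contact point for $z_1$. The map $y$ is approximately differentiable almost everywhere. Differentiating $y+r\nu_y=z+r\nu$ gives $(I+rA_y)\,dy(v_i)=e_i'$. Since $I+rA_y\ge0$, its determinant is at most $e^{rH(y)}\le C$. ∎

We truncate $r$ at the curvature scale. Let $\theta>0$ be small. Let $\chi$ equal $1$ on $[0,\theta]$, equal $0$ on $[2\theta,\infty)$, and be linear in between. On $\Sigma_g$ define
$$b=a+\langle x\rangle^{-1},\qquad t_\pm=\int_0^{r_\pm}\chi(sb)\,ds,\qquad t=t_+ .$$
Then $b^2+|\nabla b|\le C\sqrt{\mathcal E}$. Using Lemma 2.3(a),
$$\min(r,\theta/b)\le t\le\min(r,2\theta/b),\qquad D+\langle x\rangle^{-2}\ge c_\theta e^{-4.01t}.\tag{14}$$
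Let $t_0\ge10$ be large, and put $\kappa(s)=1-\beta(s/t_0)$.

**Proposition 6.2.** *One can fix $\theta$ and $t_0$ so that the following holds. Let $\rho=(R^2+|x|^2)^{1/2}$ with $R\ge1$, and let $\omega$ be a weight. Let $\zeta(x,s)>0$ be $C^1$ for $s\ge t_0$, put $\lambda=-\partial_s\log\zeta$, and assume*
$$\frac1{4s}\le\lambda\le12,\qquad|\nabla_x\log\zeta|\le\frac{100}\rho,\qquad\lambda s^4\zeta\le\omega\ \text{ for }s\le t_0+\langle x\rangle .$$
*Then $\phi(z)=\kappa(t)\sqrt{\zeta(z,t)}$ satisfies*
$$\int_\Sigma\big(-\nabla t\cdot\nabla\phi^2+cD\phi^2\big)\le\frac1{3.8}\int_\Sigma|\nabla\phi|^2+10^{-3}\int_\Sigma\big(\lambda|\nabla t|^2+\rho^{-2}\big)\phi^2+C\mathfrak E.\tag{15}$$

*Proof.* Write $\chi=\chi(rb)$. On $\{t\ge t_0\}$, the function $t$ is locally Lipschitz, with
$$|\nabla t-\chi\nabla r|\le C_\theta t^3b\sqrt{\mathcal E},\qquad|\nabla t|\le C_\theta t^2 .$$
By (14), $\mathcal E$ is bounded below on $\{t\le2t_0\}$. So every term coming from that set is at most $C\mathfrak E$, and we omit such terms below.

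*The geometric inequality.* Let $X=\chi\mathsf B^{-2}\nabla r$. On $\{rb\le\theta\}$ we have $t=r$, and (13) gives
$$\operatorname{div}X\le\tfrac12\big(H+H(y)\big)+C\theta|\nabla t|^2/t+C_\theta t^3\big(\mathcal E+D(y)^2\big).$$
On $\{\theta<rb<2\theta\}$, the derivative of $\chi$ adds at most $-|\nabla r|^2/2r+C_\theta r^3\mathcal E$, which absorbs the gradient terms. There $r\le2t$ and $r^{-4}\le C_\theta\mathcal E$, so $\operatorname{div}X\le C_\theta t^3(\mathcal E+D(y)^2)$.

We test these inequalities with $\phi^2$. We have
$$|X-\nabla t|\le Ctb|\nabla t|+C_\theta t^3b\sqrt{\mathcal E},\qquad|\nabla\phi^2|\le(\lambda|\nabla t|+100b)\phi^2 .$$
Since $tb\le2\theta$ and $\lambda t\ge1/4$, the product of these is at most $(C\theta\lambda|\nabla t|^2+C_\theta\lambda t^4\mathcal E)\phi^2$.

Change variables from $z$ to $y$ by Lemma 6.1. Since $|y-z|\le4\theta\langle z\rangle$, the terms with $D(y)^2$ total at most $C\mathfrak E$. On $\{rb\le\theta\}$ we have $t(y)\le r(y)=t(z)$. Hence $\phi(z)^2/\det\mathsf B\le(1+C\theta)\phi(y)^2$ whenever $t(y)\ge2t_0$. Also $H_+e^{rH}\le H_++CrD^2$ at $y$. Therefore
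$$-\int_\Sigma\nabla t\cdot\nabla\phi^2\le(1+C\theta)\int_\Sigma H_+\phi^2+C\theta\int_\Sigma\lambda|\nabla t|^2\phi^2+C_{\theta,t_0}\mathfrak E.\tag{16}$$

*The stability inequality.* Let $\Phi(x,s)=\kappa(s)\sqrt{\zeta(x,s)}$. For $x=z+s\nu$ with $z\in\Sigma_g$ and $0\le s\le r(z)$, define
$$\eta(x)=(1-\gamma)\,\phi(z)+\gamma\,\Phi\big(x,\max(t(z),s)\big),\qquad\gamma=\min\big(1,(s-t(z)+1)_+\big).$$
Put $\eta=0$ on the rest of $\{u>0\}$. For $s\ge t(z)$ we have $\eta=\Phi(x,d(x))$, which does not depend on $z$. This covers all points with several nearest zeros, so $\eta$ is well defined and locally Lipschitz.

Attach the negative normal rays to $\{u>0\}$ along $\Sigma_g$. On this manifold, use the test function equal to $q\eta$ in $\{u>0\}$ and to the lift $G\hat\beta\phi$ on the negative rays. The negative rays are estimated by (9). Since $\nabla q=0$ on $\Sigma$, the positive phase contributes $\int_{\{u>0\}}q^2(|\nabla\eta|^2-V\eta^2)$. Integrate this along rays, using $q^2\le Ce^{-3s}$. With $o(1)\to0$ as $t_0\to\infty$, the contributions per unit area are as follows.

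- For $s<t-1$ we have $\eta=\phi(z)$. This gives at most $(\frac23+o(1))|\nabla\phi|^2-\phi^2\int_0^{t-1}q^2VJ\,ds$.
- For $t-1<s<t$ we have $|\nabla\eta|\le Ct(|\nabla t|+\rho^{-1})\phi$. This gives at most $o(1)(\lambda|\nabla t|^2+\rho^{-2})\phi^2$.
- The range $t<s<r$ occurs only if $tb\ge\theta$. It gives at most $Ce^{-t}\omega\le C\mathcal E\omega$.

By (3) and Lemma 4.1(b), for large $t_0$,
$$\int_\Sigma(3.89H_++cD)\phi^2\le\int_\Sigma|\nabla\phi|^2+o(1)\int_\Sigma\big(\lambda|\nabla t|^2+\rho^{-2}\big)\phi^2+C\mathfrak E .$$
Combine this with (16), choosing $\theta$ small and then $t_0$ large. ∎

## 7. Bounding the error measure

Let $\Sigma_*=\{z\in\Sigma_g:\min t_\pm(z)\le\log\langle z\rangle\}$.

**Proposition 7.1.** *For every weight,*
$$\mathfrak E\le C\mathfrak B,\qquad\mathfrak B:=\int q^2\langle x\rangle^{-4}\omega\,dx+\int_{\Sigma_*}\langle x\rangle^{-3.2}\omega .$$

*Proof.* By Proposition 5.1, it suffices to show, for every $\varepsilon>0$, that
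$$\int_{\{D\ge\delta_1\}}q^{10/3}\omega\le\varepsilon\mathfrak E+C_\varepsilon\mathfrak B .$$

**Step 1.** We claim that for $L\ge2t_0$, with $C$ independent of $L$,
$$\int_{\Sigma_g}D\big(e^{-5t/2}+(1+t)^{-2}\mathbf 1_{t\le L}\big)\omega\le C\mathfrak E+C_L\mathfrak B.\tag{17}$$
Define $W$ by $W(t_0)=1$ and $-W'/W=\lambda=\min(5/2,\ 3/s+s/L^2)$. Then
$$\lambda s^4W\le C,\qquad e^{-5s/2}\le W\le C_Le^{-5s/2},\qquad\lambda W\ge cs^{-4}\ \text{ for }s\le2L .$$
Apply (15) with $\zeta=c\,\omega W$ and $R=1$. Young's inequality gives
$$\int_\Sigma(\lambda|\nabla t|^2+D)\phi^2\le C\mathfrak E+C_L\int_\Sigma\langle x\rangle^{-2}\phi^2 .$$
Where $t\le0.49\log\langle x\rangle$ and $|x|$ is large, (14) gives $D\ge\langle x\rangle^{-1.97}$, so the last term is absorbed there. Where $t>0.49\log\langle x\rangle$, we have $W\le C_L\langle x\rangle^{-1.2}$. Off $\Sigma_*$ we even have $W\le C_L\langle x\rangle^{-2}$. So the remainder is at most $C_L\mathfrak B$.

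This bounds the first term in (17), and also $\int_{\{t_0\le t\le2L\}}t^{-4}|\nabla t|^2\omega$. For the second term, apply (11) to $\kappa(t)\beta(t/L)t^{-1}\sqrt\omega$. The derivative of $\omega$ costs at most $\mathfrak E+C_L\omega(0)$, because $\mathcal E\ge c_L$ on $\{t\le2L\}$.

**Step 2: points far from $\Sigma$.** Let $x=z\pm s\nu$ with $s=d(x)\ge\ell$ and $D(x)\ge\delta_1$. For large $\ell$, Lemmas 2.2(b) and 2.3(b) give
$$q^{10/3}\le Cq^{7/3}F\le Ce^{-2.65s}D(z)\le Ce^{-s/10}D(z)e^{-5t_\pm(z)/2}.$$
Integrate along rays and use (17) with $L=2t_0$. If $\ell$ is large, these points contribute at most $\frac\varepsilon2\mathfrak E+C\mathfrak B$. Fix such an $\ell$.

**Step 3: points near $\Sigma$.** Let $\mathcal X=\{d\le\ell,\ D\ge\delta_1\}$. There is $\Lambda$ such that $\mathfrak n(B_\Lambda(x))\ge1/\Lambda$ for all $x\in\mathcal X$. Otherwise translates of $u$ converge to a solution with values in $(-1,1)$, with $D(0)\ge\delta_1$ and $\mathfrak n=0$. By Proposition 3.1 this solution is $0$. But it is stable outside a ball, and $0$ is not.

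Let $\{x_i\}$ be a maximal $1$-separated subset of $\mathcal X\setminus B_{R_1}$, and put $N=\sum\omega(x_i)$. Then $\int_{\mathcal X}\omega\le CN+C_{R_1}\omega(0)$. By (3), the quadratic form
$$\mathsf Q(\eta)=Q(q\eta)+C_0\int_{B_{R_0}}q^2\eta^2$$
is nonnegative. Put $v=(\psi-\sigma)_+$ and $\beta_i=\beta(|x-x_i|/\Lambda)$. Integration by parts gives
$$-\mathsf Q(v\sqrt\omega,\beta_i)=\int q^2v\sqrt\omega\,(\mathcal L+V)\beta_i=\sqrt{\omega(x_i)}\Big(\int\beta_i\,d\mathfrak n+O(\sigma+R_1^{-1})\Big).$$
Fix $R_1$ large and $\sigma_1$ small, so that this is at least $c\sqrt{\omega(x_i)}$ for $\sigma\le\sigma_1$. Since $\mathsf Q\big(\sum\sqrt{\omega(x_i)}\beta_i\big)\le CN$, Cauchy–Schwarz gives $N\le C\mathsf Q(v\sqrt\omega)$.

Testing $\mathfrak n\ge0$ with $v\omega$ bounds $\mathsf Q(v\sqrt\omega)$ from above, and yields
$$N\le C\sigma\int q^2V(\psi-\sigma)_+\omega+C\int_{\{\psi>\sigma\}}\langle x\rangle^{-2}\omega+C\omega(0).$$
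Average over $\sigma\in[\sigma_0,\sigma_1]$ with respect to $d\sigma/\sigma$. With $C$ independent of $\sigma_0$,
$$N\le\frac C{\log(\sigma_1/\sigma_0)}\int_{\{\psi>\sigma_0\}}q^2V\psi^2\omega+C\int_{\{\psi>\sigma_0\}}\langle x\rangle^{-2}\omega+C\omega(0).$$

Let $\psi(x)>\sigma_0$, and let $z$ be a nearest zero. If $z\notin\Sigma_g$, then $q^2V\psi^2\le Cq^{10/3}D^2$ at $x$. Otherwise, Lemmas 3.2 and 2.2(b) give
$$\min t_\pm(z)\le L(\sigma_0),\qquad q^2V\psi^2\le Ce^{-d(x)}D(z)\big(1+\min t_\pm(z)\big)^{-2}.$$
By (17), the first integral is at most $C\mathfrak E+C_{\sigma_0}\mathfrak B$, with $C$ independent of $\sigma_0$.

By Lemma 3.2(a), $q^{10/3}D^2\ge c_{\sigma_0}$ on $\{\psi>\sigma_0\}$. Separating a large ball shows that the second integral is at most $\sigma_0\mathfrak E+C_{\sigma_0}\omega(0)$. Taking $\sigma_0$ small completes the proof. ∎

## 8. Proof of the theorem

Put $M=m-2$, so that $1\le M\le6$.

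**Lemma 8.1.** *There is $c_1>0$ such that, for $2t_0\le L\le c_1R$ and $\rho=(R^2+|x|^2)^{1/2}$,*
$$\mathcal H^m\big(\{t\le L\}\cap B_R\big)\le CR^m\int\rho^{-M}\big(\min(L,\langle x\rangle)^2+\rho^{1/20}\big)d\mathfrak e .$$

*Proof.* Define $W$ on $\mathbb R$ by $W(0)=1$ and
$$-\frac{W'}W=\lambda(\sigma)=\min\Big(12,\ \frac1{20+2\sigma_+}+\frac1L+\frac{\sigma_+}{L^2}\Big).$$
Let $P(\sigma)=\int_\sigma^\infty W$. Then $W/12\le P\le LW$, and $P\ge c\sqrt L$ for $\sigma\le L$.

For $R'>R$, put $\varphi=\rho^{-M}(1+\rho/R')^{-30}$. Proposition 6.2 applies with
$$\zeta(x,s)=\varphi\,W(s-0.4\log\rho),\qquad\omega=C\varphi\big[(L^{-1}+\langle x\rangle^{-1})^{-5/2}+\rho^{1/20}\big].$$
Indeed, $\lambda\sigma^4W\le C\min(\sigma,L)^{5/2}$ for $\sigma\ge0$, and $W\le\rho^{0.04}$ for $\sigma\ge-0.4\log\rho$.

From now on, evaluate $W,P,\lambda$ at $\sigma=t-0.4\log\rho$, and integrate over $\{t\ge2t_0\}$. Up to errors $C\mathfrak E$ from the cutoff $\kappa$, integration by parts gives
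$$-\int\nabla t\cdot\nabla\phi^2=\int\lambda\varphi W|\nabla\sigma|^2-P\Delta\varphi+0.4\,\varphi W\Delta\log\rho,$$
$$\int|\nabla\phi|^2=\int\tfrac14\lambda^2\varphi W|\nabla\sigma|^2-W\sqrt\varphi\,\Delta\sqrt\varphi .$$
Let $\tau=1-|\nabla\rho|^2\ge R^2/\rho^2$. On $\Sigma$ we have $\Delta x=-H\nu$. Hence, up to $O\big(|H|/R+\rho^{-2}\min(1,\rho/R')\big)$,
$$\Delta\log\rho=\frac{M+2\tau}{\rho^2},\qquad-\frac{\Delta\varphi}\varphi=\frac{mM\tau}{\rho^2},\qquad-\frac{\Delta\sqrt\varphi}{\sqrt\varphi}=\frac{M(M+2\tau)+mM\tau}{4\rho^2}.$$
Insert these in (15). After moving the main terms to the left, the three resulting coefficients satisfy
$$1-\frac\lambda{15.2}\ge\frac15,\qquad\Big(0.4-\frac M{15.2}\Big)(M+2\tau)\ge0.03,\qquad P-\frac W{15.2}\ge\frac P5 .$$
The second inequality uses $4\le n\le9$. These margins absorb the term with $10^{-3}$, since $\lambda|\nabla t|^2+\rho^{-2}\le2\lambda|\nabla\sigma|^2+5\rho^{-2}$. We obtain
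$$\int\varphi\big(R^2\rho^{-4}P+DW\big)\le C\mathfrak E+CL\int\varphi W\big(D/R+\rho^{-2}\min(1,\rho/R')\big).$$
The term $D/R$ is absorbed if $c_1$ is small.

Fix $R$ and $L$, and let $R'\to\infty$. Where $t\le0.49\log\rho$ and $\rho$ is large, (14) gives $D\ge\rho^{-1.97}$, so the last term is absorbed there too. Elsewhere $W\le C_{R,L}\,\rho^{-1.08}$, because $12\cdot0.09=1.08$. Since $\rho^{-m-1.08}$ is integrable on $\Sigma_g$, this part tends to zero by dominated convergence.

Restrict the left side to $\{t\le L\}\cap B_R$ and divide by $\sqrt L\,R^{-m}$. The omitted set $\{t\le2t_0\}\cap B_R$ has area at most $C\mathfrak e(B_R)$. ∎

Put
$$\mathsf M(R)=R^{-m}E(B_R),\qquad\mathsf M^*(\ell)=\sup_{\ell'\ge\ell}(\ell/\ell')^{3/2}\mathsf M(\ell'),\qquad\mathsf A_\ell=\{\ell\le\langle x\rangle\le2\ell\}.$$
Then $c\le\mathsf M^*(\ell)\le C\ell$ for $\ell\ge1$.

**The set $\Sigma_*$ is negligible.** Suppose $\mathcal H^m(\Sigma_*\cap B_\ell)\le C\ell^\alpha$ for $\ell\ge1$, where $0\le\alpha\le m+1$. Proposition 7.1 with $\omega=(\langle x\rangle/\ell)^{20}(1+\langle x\rangle/\ell)^{-40}$ gives
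$$\mathfrak e(\mathsf A_\ell)\le C\ell^{m-4}\mathsf M^*(\ell)+C\ell^{\alpha-3.2}.\tag{18}$$
This is at most $C\ell^\gamma$, where $\gamma=\max(m-3,\alpha-3.2)\in[0,m-2.2]$. Apply Lemma 8.1 to $t_+$ and $t_-$ with $L=2\log R$, and sum over dyadic $\ell$. This shows that $\alpha$ can be replaced by $\gamma+2.1$.

Starting from the trivial value $\alpha=m+1$, we reach $m-0.1$ and then $m-0.9$. So (18) becomes
$$\mathfrak e(\mathsf A_\ell)\le C\ell^{m-4}\mathsf M^*(\ell).\tag{19}$$

**Conclusion.** Since $\ell^{-3/2}\mathsf M(\ell)\to0$, there are arbitrarily large $R$ with $\mathsf M^*(R)=\mathsf M(R)$. For such $R$, monotonicity gives
$$\mathsf M^*(\ell)\le\mathsf M(R)\max(1,\ell/R)^{3/2}\qquad\text{for all }\ell\ge1 .$$
Apply Lemma 8.1 with radius $3R$ and $L=\varepsilon R$, and sum (19) over dyadic $\ell$. Since $m\ge3$,
$$\mathcal H^m\big(\{t\le\varepsilon R\}\cap B_{3R}\big)+\mathfrak e(B_R)\le C\big(\sqrt\varepsilon+R^{-1/2}\big)\mathsf M(R)R^m .$$

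The positive normal segments of length $\varepsilon R$ over $\{t>\varepsilon R\}$ are disjoint, and $J\ge c$ on them. Comparing volumes gives
$$\mathcal H^m\big(\{t>\varepsilon R\}\cap B_{3R}\big)\le CR^m/\varepsilon .$$
Finally, integrating $q^2\le Ce^{-d}$ along rays gives $E(B_R)\le C\mathcal H^m(\Sigma_g\cap B_{3R})+C\mathfrak e(B_R)$. Hence
$$\mathsf M(R)\le C/\varepsilon+C\big(\sqrt\varepsilon+R^{-1/2}\big)\mathsf M(R).$$

Fix $\varepsilon$ small. Then $\mathsf M(R)$ is bounded along a sequence $R\to\infty$, so $\mathsf M_\infty=\lim_{R\to\infty}\mathsf M(R)$ is finite. For any centre $x$ and any $R>0$, monotonicity gives
$$R^{-m}E(B_R(x))\le\lim_{\ell\to\infty}\ell^{-m}E(B_{\ell+|x|})=\mathsf M_\infty .$$
This proves the theorem. ∎
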